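# Exact Bounds on Hopping Magnetoresistance and Reduced Activation Energy, with Application to Boron-Doped a-Carbon Films

Claude

*Autonomous unpublished manuscript*

**Abstract:**

The localization length of a hopping insulator is commonly obtained from the law $\ln[\rho(H)/\rho(0)]=t\,(a/\lambda)^4(T_0/T)^{3p}$. The accepted coefficients for Mott hopping are $t=5/2016$ in three dimensions and $t=1/360$ in two. It is proved here that neither is correct for the Miller–Abrahams network which they are meant to describe. An exact sum rule gives the mean length of the dissipating hops in terms of the reduced activation energy $W$, and bounds the magnetoresistance from below at every temperature. At low temperature the $H^2$ coefficient, averaged over field direction, satisfies $(1-p)^3\le144\,t\le1-p$ in three dimensions. For Mott hopping this gives $3/1024\le t\le1/192$, and the two-dimensional result is $1/324\le t\le1/144$. It is also shown that hopping requires $W\ge1$ whenever the density of states does not decrease away from the Fermi level. Within this model, that condition excludes the Mott to Efros–Shklovskii crossover reported for two boron-doped carbon films.

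## I. INTRODUCTION

On the insulating side of the metal-insulator transition the resistivity follows the variable range hopping (VRH) law $\rho=\rho_0e^{\xi}$, with $\xi=(T_0/T)^p$. In $d$ dimensions, $p=1/(d+1)$ for Mott hopping [1] and $p=1/2$ for Efros–Shklovskii (ES) hopping [2]. A magnetic field shrinks the wave functions, and for weak fields

$$\ln\frac{\rho(H)}{\rho(0)}=t\left(\frac a\lambda\right)^4\xi^3, \tag{1}$$

where $a$ is the localization length and $\lambda=(c\hbar/eH)^{1/2}$. The standard coefficients in three dimensions are $t=5/2016=0.00248$ for Mott hopping and $t=0.0015$ for ES hopping [3]. The value quoted for two-dimensional Mott hopping is $1/360$ [4]. Equation (1) has been applied to materials from doped Ge to MoS$_2$ [5,6].

Vishwakarma and Subramanyam [7] reported a metal-insulator transition driven by boron doping in amorphous carbon. They classified their films by the reduced activation energy $W=-\partial\ln\rho/\partial\ln T$ [8], assigned a Mott to ES crossover to five films, and used Eq. (1) to extract $a$. For three of the five, the deduced Coulomb gap lay below $kT$, a discrepancy they left open.

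The theory behind such analyses is the resistor network of Miller and Abrahams [9], treated by percolation [3,10]. Faggionato [11] has given a rigorous derivation of the zero-field law for this network. Dimensional analysis of the network appears in Refs. [11,12], and the relation between dissipation and derivatives of the conductance is Cohn's theorem [13]. I know of no earlier rigorous bound on $t$.

Here these tools are combined to obtain exact constraints on $t$ and $W$. The work is analytical, and all experimental numbers come from Ref. [7].

## II. MODEL DETAILS

Let $d=2$ or $3$. The sites $(\mathbf x_i,E_i)$ form a Poisson process of intensity $g(E)\,d\mathbf x\,dE$, with energies measured from the Fermi level. The density of states (DOS) $g$ is independent of temperature and bounded by a polynomial. Every pair of sites is joined by a conductance

$$c_{ij}=T^{-q}e^{-\xi_{ij}},\qquad \xi_{ij}=s_{ij}+\frac{\varepsilon_{ij}}{kT}+\frac h{96}\,s_{ij}^3\sin^2\theta_{ij}. \tag{2}$$

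Here $s_{ij}=2r_{ij}/a$, $\varepsilon_{ij}=\frac12(|E_i|+|E_j|+|E_i-E_j|)$ and $h=(a/\lambda)^4$. The angle $\theta_{ij}$ lies between the bond and the field, and in two dimensions the field is perpendicular to the plane. The last term is the usual shrinkage correction $ar^3\sin^2\theta/12\lambda^4$ [3].

A constant attempt frequency gives $q=1$, through the factor $e^2/kT$. Percolation treatments usually set $q=0$. I write $\tilde W=W+q$.

The sample is the box $[-L,2L]\times[0,L]^{d-1}$. Sites with $x_1\le0$ are held at potential $0$, and sites with $x_1\ge L$ at potential $1$. The conductance is

$$G=\min_V\sum_e c_e(\Delta V_e)^2, \tag{3}$$

where $e$ runs over the bonds and $0\le V\le1$. Adding sites cannot lower $G$, and raises it by at most the sum of the new conductances.

Let $\bar G=\mathbb E\,G$ be the disorder average. A bond quantity $X$ is averaged with the zero-field Joule heat as weight:

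$$\langle X\rangle=\bar G^{-1}\,\mathbb E\sum_e c_e(\Delta V_e)^2X_e. \tag{4}$$

The coefficient $K$ is defined by $\ln[\bar G(0)/\bar G(H)]=Kh+o(h)$, so that Eq. (1) reads $K=t\xi^3$. In three dimensions, $K$ denotes the mean over three perpendicular field directions, $(K_\parallel+2K_\perp)/3$. The standard theory assigns the same $t$ to all three.

## III. RESULTS AND DISCUSSION

The starting point is the set of identities

$$\frac{\partial\ln\bar G}{\partial\ln a}=\langle s\rangle,\qquad \tilde W=\frac{\langle\varepsilon\rangle}{kT},\qquad K=\frac{\langle s^3\rangle}{N_d}, \tag{5}$$

where $N_2=96$ and $N_3=144$.

To prove them, change a parameter so that $c\to c'$ and $V\to V'$. Using each minimizer as a trial function for the other gives

$$\sum_e(c'_e-c_e)(\Delta V'_e)^2\le G'-G\le\sum_e(c'_e-c_e)(\Delta V_e)^2 .$$

The bond voltages are bounded, and unique by strict convexity, so they depend continuously on the parameter. The sums of the conductances and of their derivatives have finite means, locally uniformly in the parameter. Dominated convergence therefore gives $d\bar G=\mathbb E\sum_e dc_e\,(\Delta V_e)^2$.

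This yields Eq. (5). In three dimensions the three values of $\sin^2\theta$ add up to $2$ for every bond, which turns $1/96$ into $1/144$.

### A. Arbitrary Temperature

**Result 1.** *Suppose that $g(yE)\le y^ng(E)$ for all $y\ge1$, with $n\ge0$. Then at every temperature the bulk values satisfy*

$$\langle s\rangle\ge\frac{d\,\tilde W}{n+1}-(d-2),\qquad K\ge\frac1{N_d}\left[\frac{d\,\tilde W}{n+1}-(d-2)\right]_+^3. \tag{6}$$

*For $g\propto|E|^n$ and nonzero bulk conductivity, the first relation is an equality.*

Bulk values are limits as $L\to\infty$. If these limits are not assumed to exist, the inequalities hold with the upper limit on the left and the lower limit of $\tilde W$ on the right.

The case $n=0$ includes a flat band of finite width. The case $n=2$ includes $g\propto E^2/(E^2+\Delta^2)$, which describes the whole Mott to ES crossover.

*Proof.* Put $\hat G=T^q\bar G$. Energies enter $\hat G$ only through $E/kT$, so

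$$\hat G[g;yT,a,L]=\hat G[g_y;T,a,L],\qquad g_y(E)=y\,g(yE). \tag{7}$$

Lengths enter only through $r/a$, so

$$\hat G[\mu^dg;T,a,L]=\hat G[g;T,\mu a,\mu L]. \tag{8}$$

Choose $\mu^d=y^{n+1}$. Then $g_y\le\mu^dg$, and adding sites cannot lower the conductance. Combining Eqs. (7) and (8), and replacing $a$ by $a/\mu$, gives

$$\hat G(yT,a/\mu,L)\le\hat G(T,a,\mu L). \tag{9}$$

Now let $\mu\downarrow1$ and use Eq. (5). The lower right derivative of $\ln\hat G$ with respect to $\ln L$ is at least

$$D(L)=\frac{d\,\tilde W}{n+1}-\langle s\rangle .$$

The function $\hat G$ is continuous in $L$, by Eq. (8) and the bound on the effect of added sites. Hence, if $D(L)\ge d-2+\eta$ for some $\eta>0$ and all large $L$, then $\hat G$ grows at least as fast as $L^{d-2+\eta}$.

On the other hand, take the trial potential $V=x_1/L$ between the electrodes. It has $|\Delta V_e|\le r_e/L$, and Eq. (3) gives $\hat G\le CL^{d-2}$. Therefore $\liminf D(L)\le d-2$, which is the first inequality. The second follows from Eq. (5) and $\langle s^3\rangle\ge\langle s\rangle^3$.

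For a pure power law, Eq. (9) is an equality. Then $D=\partial\ln\hat G/\partial\ln L$, whose limit must be $d-2$ when $\hat G\sim L^{d-2}$. ∎

For a constant DOS in three dimensions, the result is

$$\langle r\rangle=\frac a2(3\tilde W-1),\qquad K\ge\frac{(3\tilde W-1)^3}{144}. \tag{10}$$

With $\tilde W=\xi/4$, the first formula is Mott's estimate $\frac38a\xi$ of the hopping distance, less $a/2$. The second formula bounds $a$ from above using only the two measured slopes and $q$. It needs no fit for $\rho_0$ or $T_0$.

Equation (10) contradicts the accepted coefficient. With $\xi=4\tilde W$ it gives

$$t\ge\frac3{1024}\left(1-\frac4{3\xi}\right)^3,$$

which exceeds $5/2016$ for $\xi>25$. If $q=1$ and the data are fitted without a prefactor, so that $\xi=4W$, then $t>3/1024$ at every temperature.

### B. Low-Temperature Regime

The next result needs no assumption on the statistics of the sites. Consider any finite two-terminal network of $M$ bonds of the form (2). The $\varepsilon_e\ge0$ may be arbitrary temperature-independent numbers, so they may contain Coulomb terms. In this subsection the averages refer to that one sample, and $\xi=-\ln(T^qG)$.

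**Result 2.** *Let $\xi>0$, $\ell=\ln M$ and $B=\xi+\ell$. Then*

$$(\xi-\tilde W-\ell-1)_+^3\le N_dK\le B^2(B-\tilde W+3)+6B+6. \tag{11}$$

*Proof.* Let $I_e$ be the current in bond $e$. Its share of the heat is

$$w_e=\frac{c_e(\Delta V_e)^2}{G}=\frac{I_e^2}{c_eG}.$$

No bond voltage exceeds $1$, and no bond current exceeds the total current $G$. Hence $w_e\le\min(c_e/G,\,G/c_e)=e^{-|\xi_e-\xi|}$.

Put $Y_e=(|\xi_e-\xi|-\ell)_+$. The bonds with $Y_e>y$ carry a share of at most $Me^{-\ell-y}=e^{-y}$, so $\langle Y^j\rangle\le j!$. Since $\langle\xi_e\rangle=\langle s\rangle+\tilde W$,

$$|\langle s\rangle+\tilde W-\xi|\le\ell+1. \tag{12}$$

The lower bound follows from $\langle s^3\rangle\ge\langle s\rangle^3$.

For the upper bound, $0\le s_e\le\xi_e\le B+Y_e$ implies

$$s_e^3-B^2s_e\le2B^2Y_e+3BY_e^2+Y_e^3 .$$

Averaging and using Eq. (12) completes the proof. ∎

Suppose now that $(\ell+1)/\xi\to0$ uniformly over a temperature interval $[T_1,T_2]$, and that

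$$\frac{\ln[\xi(T_1)/\xi(T_2)]}{\ln(T_2/T_1)}\to p .$$

This holds in particular when the sample follows a VRH law with exponent $p$. Because $\tilde W/\xi=-d\ln\xi/d\ln T$, the average of $\tilde W/\xi$ over $\ln T$ tends to $p$.

Divide Eq. (11) by $\xi^3$, average over $\ln T$, and use the convexity of $(1-z)_+^3$. The average $\bar t$ of $K/\xi^3$ then obeys

$$\boxed{\;\frac{(1-p)^3}{N_d}-o(1)\le\bar t\le\frac{1-p}{N_d}+o(1).\;} \tag{13}$$

Any constant $t$ for which Eq. (1) holds asymptotically must lie in this interval. The values are listed in Table I.

**The Poisson network meets these conditions.** Let $g$ be integrable and, near $E=0$, bounded above and below by positive multiples of $|E|^n$. Put $p=(n+1)/(n+1+d)$ and $\zeta(T)=(T_*/T)^p$, with $T_*$ fixed. Take

$$T_1\to0,\qquad T_2=(T_1T_*)^{1/2},\qquad L=a\,\zeta(T_1)^\kappa,$$

with any fixed $\kappa>1$. With probability tending to one, $\ell=O(\ln\zeta(T_1))$. It suffices to show that $\xi/\zeta$ is bounded above and below at $T_1$ and $T_2$. The following argument is the standard one of Ref. [10].

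A bond with $\xi_e\le X$ has length at most $aX/2$, and both of its energies satisfy $|E|\le kTX$. The mean number of such partners of a site is at most a constant times $(X/\zeta)^{n+1+d}$. Choose $X=c\zeta$ so that this number is below $1/2$.

A chain of such bonds joining the electrodes needs $j\ge2L/aX$ steps. Its probability is at most $O(L^d)2^{-j}$, which tends to zero. When there is no such chain, set $V=0$ on the sites linked to the left electrode and $V=1$ elsewhere. This gives $\xi\ge c\zeta-\ell$.

For the opposite bound, divide space into cubes of side $b=aX/(4\sqrt{d+3})$. Call a cube occupied if it contains a site with $|E|\le kTX/4$. Two such sites in cubes sharing a face have $\xi_e\le X$. For $X=C\zeta$ with $C$ large, each cube is independently empty with probability below $1/100$.

In one planar layer of cubes, a crossing can be blocked only by a chain of at least $j=\lfloor L/b\rfloor$ empty cubes, with diagonal steps allowed. The probability of this is $O(j)(8/100)^j\to0$. A crossing gives $T^qG\ge e^{-X}/M$, so $\xi\le C\zeta+\ell$. Thus Eq. (13) holds with probability tending to one.

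**Both bounds are optimal for general networks.** For the lower one, connect single bonds with $s_j=j$ and $\varepsilon_j\propto j^{-(1-p)/p}$ in parallel. The heat concentrates at the minimum of $s_j+\varepsilon_j/kT$, where $s=(1-p)\xi$.

For the upper one, connect two-bond chains in parallel. Chain $j$ consists of a pure tunnelling bond with $s=2^j$ and a pure activated bond with $\varepsilon\propto2^{-j(1-p)/p}$. Tunnelling bonds, with $s\simeq\xi$, then carry the heat over a fraction $1-p$ of the $\ln T$ axis, and activated bonds carry it over the rest.

**Relation to the accepted values.** Both Mott coefficients are reproduced by a bond-counting rule. If each exponent increases by $\delta(s)$, the rule keeps fixed the mean number of bonds per site in the band $|E|<\xi kT$. That number is proportional to

$$\xi^{-1}\int_0^\infty[\xi-s-\delta(s)]_+^2\,s^{d-1}ds .$$

For $\delta=hs^3/N_d$, first-order variation gives

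$$N_dt=\frac{d(d+2)}{(d+3)(d+4)},$$

that is, $t=5/2016$ for $d=3$ and $t=1/360$ for $d=2$. This confirms that the normalization used here is the standard one.

Now apply the same rule to a small constant $\delta$ on all but the shortest bonds. It predicts a shift of $\delta(d+2)/(d+1)$. A threshold cannot move by more than the largest change of any bond exponent, so the rule cannot be exact.

In three dimensions, replacing $5/2016$ by Eq. (13) lowers the extracted $a$ by between 4% and 17%. It raises the DOS, which is proportional to $1/T_0a^3$, by between 13% and 74%.

### C. Exponential Regime

So far the limit $H\to0$ has been taken first. When the magnetoresistance is exponentially large, the relevant quantity is instead the percolation threshold $\xi_c(H)$ of the infinite system [3]. It is the infimum of the values $X$ for which the bonds with $\xi_e\le X$ percolate.

Take $g\propto|E|^n$, and put $v=1-p$, $\xi_0=\xi_c(0)$ and $x=h\xi_0^2/96$. Define $t_c$ by $\xi_c(H)-\xi_0=t_ch\xi_0^3$.

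**Result 3.** *As $x\to0$, up to errors $O(x)$,*

$$\frac{v^3}{96}\le t_c\le\frac v{96}\quad(d=2),\qquad\frac{v^3}{36(3-v)^2}\le t_c\le\frac v{144}\quad(d=3). \tag{14}$$

*Proof.* Write $u=s/\xi_0$, $S=\sin^2\theta$ and $F=\xi_c(H)/\xi_0=1+96\,t_cx$. In units of $\xi_0$, the spatial part of a bond exponent is $u+xu^3S$.

At zero field, replacing $r$ by $|A\mathbf r|$ for a linear map $A$ is equivalent to dividing the density by $\det A$. By scaling, the threshold is then multiplied by $(\det A)^{v/d}$. The proof compares the true exponents with exponents of this type.

*Upper bound.* Put $Z=1+2x$, and let $A$ stretch the two directions normal to the field by $1+xZ^2$. For $u\le Z$,

$$u+xu^3S\le u(1+xZ^2S)\le u\,|A\hat{\mathbf r}| .$$

For small $x$ the comparison threshold $(1+xZ^2)^{2v/d}$ is below $Z$, so only bonds with $u\le Z$ matter. Hence $F\le1+2vx/d+O(x^2)$, which gives both upper bounds.

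*Lower bound for $d=2$.* The tangent inequality $u^3\ge3v^2u-2v^3$ holds for all $u\ge0$. It gives

$$F\ge(1+3v^2x)^v-2v^3x=1+v^3x+O(x^2).$$

*Lower bound for $d=3$.* Since $F<Z$, only $u\le Z$ matters. For any $u_0>0$,

$$u^3S\ge S(3u_0^2u-2u_0^3)+(1-S)\,2u_0^3(u/Z-1).$$

With $\alpha=2u_0^3/Z$ and $\beta=3u_0^2$, this gives

$$u+xu^3S\ge u\,[(1-S)(1+x\alpha)+S(1+x\beta)]-2u_0^3x .$$

The bracket is a weighted mean of two numbers that differ by $O(x)$. Up to a factor $1-O(x^2)$, it therefore equals their root mean square. That is $|A\hat{\mathbf r}|$ with $A=\mathrm{diag}(1+x\beta,\,1+x\beta,\,1+x\alpha)$. Hence

$$F\ge1+x\left[\frac v3(2u_0^3+6u_0^2)-2u_0^3\right]-O(x^2).$$

The choice $u_0=2v/(3-v)$ makes the coefficient of $x$ equal to $8v^3/[3(3-v)^2]$. ∎

In two dimensions, $1/360$ is thus excluded in both orders of limits.

In three dimensions, Eq. (14) gives $t_c\ge1/432$ for Mott hopping, which by itself does not exclude $5/2016$. Suppose, as the perturbation method of Ref. [3] does, that the first-order shift of the threshold is linear in the perturbation. Rotational invariance then replaces $S$ by $2/3$, and the tangent inequality gives $t_c\ge3/1024$. I have not proved this linearity. Results 1 and 2 do not use it.

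### D. Boundary of the Hopping Regime

**Result 4.** *Suppose that $g(yE)\ge y^mg(E)$ for all $y\ge1$, with $m\ge0$. Then, for every temperature and sample size,*

$$W\ge2(m+1)-q. \tag{15}$$

*Proof.* Start from a network with DOS $zg$, where $z\ge1$, and keep each site independently with probability $1/z$. The remaining network has DOS $g$, and each bond survives with probability $z^{-2}$. Using the original potentials as trial functions in Eq. (3) gives $\hat G[g]\le z^{-2}\hat G[zg]$.

In Eq. (7), $g_y\ge y^{m+1}g$. Therefore $\hat G(yT)\ge y^{2(m+1)}\hat G(T)$, and Eq. (15) follows on letting $y\downarrow1$. ∎

The proof uses only that energies enter as $E/kT$. A phonon factor $|E_i-E_j|^\gamma$ with $\gamma\ge0$ therefore just lowers $q$ by $\gamma$.

The DOS of Mott theory, that of ES theory and the crossover between them all satisfy the hypothesis with $m=0$. With $q\le1$, each of them requires

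$$W\ge1,\qquad\frac{\rho(T_1)}{\rho(T_2)}\ge\frac{T_2}{T_1}\quad(T_1<T_2). \tag{16}$$

The classification of Ref. [8] uses the slope of the $W$ plot. Equation (16) adds a necessary condition on its height.

Table II applies this test to the five insulating films of Ref. [7]. In the Mott range, the fitted $W=\frac14(T_{\rm Mott}/T)^{1/4}$ is largest at the crossover temperature. Even there it is below $1$ for all five films.

For CB900M and CB900M2, the fits approximately reproduce the measured resistance ratios. These ratios are 37 and 15 between 1.3 K and 300 K, whereas hopping over that range would require at least 231. The $T^{-1/4}$ behaviour of these two films is therefore not Mott hopping in the network (2), and their change of slope is not a Mott to ES crossover of that network.

The gaps of 0.044 and 0.015 meV quoted for these films were computed from $T_{\rm Mott}$, so they lose their basis. This removes the conflict with $kT$ for these two films.

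For the other three films, the tabulated fits give much smaller resistance ratios than those measured. The fit parameters fail the test, but the measured ratios pass it. The raw curves would be needed to decide these cases.

## IV. CONCLUSIONS

In the Miller–Abrahams network, the mean length of the dissipating hops is tied exactly to the reduced activation energy. As a consequence, the accepted $H^2$ coefficients for Mott hopping are too small, by a factor of at least $189/160$ in three dimensions and $10/9$ in two. They are replaced by the intervals of Eq. (13), which hold for any hopping exponent and are optimal among general networks. In three-dimensional Mott hopping, the interval fixes the extracted localization length to about ±7%. The condition $W\ge1$ excludes the proposed crossover in two of the boron-doped films.

The exact value of $t$ for the Poisson network remains undetermined, and in the three-dimensional exponential regime the exclusion of $5/2016$ is conditional. The results concern direct one-electron tunnelling. Sub-barrier scattering and interference [14,15], spin effects and many-electron hops lie outside Eq. (2). The negative magnetoresistance and the $H^{3/2}$ dependence observed in Ref. [7] are not explained here.

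## REFERENCES

1. N. F. Mott, *J. Non-Cryst. Solids* **1**, 1 (1968).
2. A. L. Efros and B. I. Shklovskii, *J. Phys. C* **8**, L49 (1975).
3. B. I. Shklovskii and A. L. Efros, *Electronic Properties of Doped Semiconductors* (Springer, Berlin, 1984).
4. V. L. Nguyen, *Sov. Phys. Semicond.* **18**, 207 (1984).
5. M. Watanabe, K. M. Itoh, Y. Ootuka and E. E. Haller, arXiv:cond-mat/0005320.
6. J. Xue, S. Huang, J.-Y. Wang and H. Q. Xu, arXiv:1801.08932.
7. P. N. Vishwakarma and S. V. Subramanyam, *M-I Transition in a-Conducting Carbon Films Induced by Boron Doping*, arXiv preprint (2005). See also *J. Appl. Phys.* **100**, 113702 (2006) and *Phil. Mag.* **87**, 811 (2007). The numbers used here are those of the preprint.
8. A. G. Zabrodskii, *Sov. Phys. Semicond.* **11**, 345 (1977).
9. A. Miller and E. Abrahams, *Phys. Rev.* **120**, 745 (1960).
10. V. Ambegaokar, B. I. Halperin and J. S. Langer, *Phys. Rev. B* **4**, 2612 (1971).
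11. A. Faggionato, arXiv:2301.06318 and arXiv:1712.07980.
12. A. Amir, Y. Oreg and Y. Imry, arXiv:0909.2791.
13. R. M. Cohn, *Proc. Amer. Math. Soc.* **1**, 316 (1950).
14. V. L. Nguyen, B. Z. Spivak and B. I. Shklovskii, *JETP Lett.* **41**, 42 (1985).
15. L. B. Ioffe and B. Z. Spivak, arXiv:1305.1895.

**Table I.** Bounds on the coefficient $t$ from Eq. (13).

| Regime | $p$ | Lower bound | Upper bound | Accepted value | Status |
|---|---|---|---|---|---|
| Mott, 3D | 1/4 | 3/1024 = 0.00293 | 1/192 = 0.00521 | 0.00248 | Excluded |
| Mott, 2D | 1/3 | 1/324 = 0.00309 | 1/144 = 0.00694 | 0.00278 | Excluded |
| ES, 3D | 1/2 | 1/1152 = 0.00087 | 1/288 = 0.00347 | 0.0015 | Allowed |

**Table II.** Test of Eq. (16) on the films of Ref. [7]. The last two columns give $\ln[R(T_{\min})/R(300\,\mathrm K)]$, with $T_{\min}=1.3$ K for the first three films and 4.2 K for the last two. Equation (16) requires at least 5.4 and 4.3, respectively. The fitted value joins the tabulated ES and Mott laws at $T_{\rm cross}$.

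| Film | $T_{\rm Mott}$ (K) | $T_{\rm ES}$ (K) | $T_{\rm cross}$ (K) | Largest $W$ of Mott fit | Log ratio, fitted | Log ratio, measured |
|---|---|---|---|---|---|---|
| CB900M2 | 143 | 11 | 13 | 0.46 | 3.0 | 2.7 |
| CB900M | 405 | 21 | 17 | 0.55 | 4.0 | 3.6 |
| CB800M | 1094 | 24 | 17 | 0.71 | 4.6 | 10.7 |
| C700 | 5470 | 216 | 53.2 | 0.80 | 6.3 | 12.2 |
| CB700M4 | 8145 | 237 | 54.4 | 0.87 | 6.6 | 12.4 |
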